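\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\leaf}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gab}{\mathfrak{g}^{\mathrm{ab}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cour}[1]{[\![#1]\!]}
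\newcommand{\Osk}[1]{\Omega_{\mathrm{sk}}^{#1}(\mathcal{O},F_\mathcal{O})}

\begin{document}

\title{On the leaves of higher Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn, Martinez Alba and Rubio proposed to describe an involutive isotropic subbundle of $TM+\wedge^kT^*M$ by a cocycle on each of its leaves. We show that their leafwise differential is in general not well defined, and we prove a corrected and stronger form of their theorem, with no regularity assumption. Each leaf carries a universal differential graded algebra and a canonical cocycle, which determines the subbundle along the leaf and characterizes involutivity. We compute the cohomology of this algebra, determine exactly which leafwise data occur, and obtain a normal form to order $k$ around every leaf. For every $k\geq 2$ this normal form can fail at the level of germs, even for compact semisimple isotropy.
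\end{abstract}

\maketitle

\section{Introduction}

A Dirac structure $L\subset TM+T^*M$ is determined by a singular foliation of $M$ whose leaves carry closed $2$-forms \cite{Co}. Much is known about the geometry near these leaves: there are splitting theorems \cite{We,DW,Bl,BLM}, first-order models \cite{Vo,Va}, linearization theorems \cite{Conn,CM}, and obstructions to integration given by the transverse variation of the leafwise form \cite{CF2}.

Less is known for the higher analogues motivated by multisymplectic geometry. Zambon \cite{Za} described the involutive lagrangian subbundles of $TM+\wedge^kT^*M$ whose foliation is regular. Bursztyn, Martinez Alba and Rubio \cite{BMR} relaxed the lagrangian condition so as to include the higher Poisson structures of \cite{BCI}, and considered the leaves of arbitrary involutive isotropic subbundles. The closed $(k+1)$-forms on the leaves were studied further by de Le\'on and Izquierdo-L\'opez \cite{LI}; for $k>1$ they do not determine the structure. Our aim is to identify the geometry carried by an arbitrary leaf, for every $k$.

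\smallskip

\paragraph{\bf Description of the paper}
Fix $k\geq 1$. On $TM+\wedge^kT^*M$ we use the pairing and the bracket
$$
\langle X+\alpha,Y+\beta\rangle=i_X\beta+i_Y\alpha,\qquad
\Cour{X+\alpha,Y+\beta}=[X,Y]+\Lie_X\beta-i_Yd\alpha .
$$
An isotropic subbundle $L$ is \emph{lagrangian} if $L=L^\perp$, and \emph{weakly lagrangian} if $L\cap TM=L^\perp\cap TM$. As in \cite{BMR}, an involutive weakly lagrangian subbundle is a {\bf higher Dirac structure}. It is {\bf higher Poisson} when $L^\perp\cap TM=\{0\}$.

The main theorem of \cite{BMR} (Theorem~4.10, together with Theorem~4.2 and Corollary~4.11) concerns a graded space $\Osk{\bullet}$ attached to a leaf $\leaf$, and an element $\ve_\leaf$ of degree one that encodes $L|_\leaf$. It asserts that this space has a differential $\delta$, compatible with the de Rham differential of $\leaf$, and that involutivity is expressed by $\delta\ve_\leaf=0$. The meaning of the complex is left there as an open question.

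As stated, this theorem needs a correction. The operator $\delta$ depends in general on choices of extensions (Example~\ref{ex:delta}). For $k\geq2$ no other operator can replace it, because involutivity cannot be tested on the restrictions $L|_\leaf$ one at a time (Example~\ref{ex:nogo}). Some normal derivatives must be kept.

Let $\cJ$ be the ideal of forms on $M$ whose pullback to $\leaf$ vanishes. Among the ideals that contain $\cJ^{k+1}$ and are stable under contraction with vector fields from $L$, there is a smallest one, $\cK_\leaf$, modulo which $L$ is the graph of a $(k+1)$-form. That form is unique modulo $\cK_\leaf$, so it defines an element $\varpi_\leaf$ of the algebra $\cC(\leaf)=\Omega/\cK_\leaf$. There are natural maps
$$
\cC^{k+\bullet}(\leaf)\twoheadrightarrow\Osk{\bullet}\to\Omega^{k+\bullet}(\leaf),\qquad
\varpi_\leaf\mapsto\ve_\leaf\mapsto\omega_\leaf .
$$
Our main result (Theorem~\ref{thm:main}) is that $L$ is involutive if and only if it has leaves, each $\cK_\leaf$ is a differential ideal, and each $\varpi_\leaf$ is closed. The global complex that \cite{BMR} associates with a regular foliation is well defined, and our construction identifies it with a quotient of the de Rham complex (Proposition~\ref{prop:regular}).

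We then compute the cohomology of $\cC(\leaf)$ in terms of a finite-dimensional complex built from the isotropy Lie algebra $\g$ (Theorem~\ref{thm:coh}). If $L$ is regular, or lagrangian, or $k=1$, the answer is
$$
H^n(\cC(\leaf))\cong H^n(\leaf)\oplus H^{n+1-k}(\leaf,\g/[\g,\g]).
$$
The two components of $[\varpi_\leaf]$ are $[\omega_\leaf]$ and the curvature class of the abelianization of the Lie algebroid $L|_\leaf$.

We also prove a converse (Theorem~\ref{thm:model}). It lists all leafwise data that occur, and shows that they determine $L$ to order $k$, up to gauge transformations. In particular, the only differential equation that involutivity imposes on $\ve_\leaf$ is $d\omega_\leaf=0$. One might hope that, under compactness assumptions, these data determine the whole germ of $L$, as in Conn's theorem \cite{Conn}. This is false for every $k\geq2$ (Example~\ref{ex:conn}).

Section~\ref{sec:data} reviews the leafwise data of \cite{BMR}. Section~\ref{sec:alg} constructs $\cK_\leaf$ and $\varpi_\leaf$ by algebraic means, and Section~\ref{sec:inv} treats involutivity and cohomology. Local models are the subject of Section~\ref{sec:models}. In Section~\ref{sec:gpd} we use $\varpi_\leaf$ to decide when regular or lagrangian structures integrate to Lie groupoids.

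\tableofcontents

\paragraph{\bf Notation and conventions}
References to \cite{BMR} are to its arXiv version. Throughout, $L\subset TM+\wedge^kT^*M$ is an isotropic subbundle, $E=\pr_1(L)\subseteq TM$ is its projection, and $A_L=L\cap\wedge^kT^*M$. We put $N_x=T_xM/E_x$, so that $A_L|_x\subseteq\wedge^kN_x^*$. A $(k+1)$-form $B$ acts by $e^B(X+\alpha)=X+\alpha+i_XB$. This preserves the pairing and, for $e=X+\alpha$ and $e'=Y+\beta$,
\begin{equation}\label{eq:gauge}
\Cour{e^Be,e^Be'}=e^B\Cour{e,e'}+i_Yi_XdB .
\end{equation}
We call $e^B$ a \emph{gauge transformation} when $dB=0$. An \emph{ideal} is a sheaf of graded ideals in the sheaf $\Omega$ of differential forms, and $\cJ^m$ always denotes a power of $\cJ$. The symbol $\eta|_\leaf$ stands for the values of $\eta$ along $\leaf$, not for its pullback.

An \emph{integral manifold} is a connected immersed submanifold $\leaf$ with $T\leaf=E|_\leaf$. If $L$ is involutive, it is a Lie algebroid, and its leaves are the maximal integral manifolds. The immersion of $\leaf$ extends to a local diffeomorphism from the normal bundle $N\to\leaf$ to $M$. Our constructions are local along $\leaf$. Hence, pulling $L$ back, we may assume that $\leaf$ is closed and embedded, and when convenient that $M=N$.

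\section{Leafwise data}\label{sec:data}

Let $\leaf$ be an integral manifold and $F_\leaf=(\wedge^kT^*M/A_L)|_\leaf$. Following \cite{BMR}, let $\Osk{p}$ be the space of $F_\leaf$-valued $p$-forms $\theta$ on $\leaf$ such that $i_{X_{p+1}}\theta(X_1,\dots,X_p)$ is alternating in $X_1,\dots,X_{p+1}\in T\leaf$. Evaluation on tangent vectors gives a map $r_\leaf:\Osk{p}\to\Omega^{k+p}(\leaf)$. The element $\ve_\leaf\in\Osk{1}$ is defined by
$$
L|_\leaf=\{X+\alpha\mid X\in T\leaf,\ \alpha+A_L=\ve_\leaf(X)\},
$$
and $\omega_\leaf=r_\leaf(\ve_\leaf)$. We compare these objects with forms on $M$ through
$$
\ev:\Omega^{k+p}(M)\to\Osk{p},\qquad
\ev(\eta)(X_1,\dots,X_p)=i_{X_p}\cdots i_{X_1}\eta|_\leaf+A_L .
$$

\begin{lemma}\label{lem:ev}
The map $\ev$ is fibrewise surjective. Its kernel at $x$ is the part of degree $k+p$ of the ideal of $\wedge T_x^*M$ generated by $A_L|_x$ and $\wedge^{k+1}N_x^*$.
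\end{lemma}

\begin{proof}
A complement to $E_x$ gives $\wedge^{k+p}T^*_xM=\bigoplus_j\wedge^{k+p-j}E_x^*\otimes\wedge^jN_x^*$. The condition defining $\Osk{p}$ says that each component with $j<k$ conormal factors is alternating in all of its $k+p-j$ tangential arguments. The fibre of $\Osk{p}$ is therefore
$$
\Big(\bigoplus_{j<k}\wedge^{k+p-j}E_x^*\otimes\wedge^jN_x^*\Big)\oplus\big(\wedge^pE_x^*\otimes(\wedge^kN_x^*/A_L|_x)\big),
$$
and $\ev$ is the projection onto it.
\end{proof}

For a form $\eta$ on $M$, put $\theta(X_1,\dots,X_p)=i_{X_p}\cdots i_{X_1}\eta$. Cartan's identities give, by induction on $p$,
\begin{align}\label{eq:cartan}
i_{X_p}\cdots i_{X_0}d\eta={}&\sum_j(-1)^j\Lie_{X_j}\theta(X_0,\dots,\widehat{X_j},\dots,X_p)\\
&+\sum_{j<l}(-1)^{j+l}\theta([X_j,X_l],\dots,\widehat{X_j},\dots,\widehat{X_l},\dots,X_p)\nonumber\\
&-(-1)^pd\,i_{X_p}\theta(X_0,\dots,X_{p-1}).\nonumber
\end{align}
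In \cite[Def.~4.6]{BMR}, $\delta\theta$ is defined by the right-hand side, computed with arbitrary extensions off $\leaf$. So $\delta\circ\ev=\ev\circ d$ whenever the result is independent of the extensions. This is so for open leaves and for ordinary Dirac structures, but not in general.

\begin{example}\label{ex:delta}
On $\RR^3$, with coordinates $(x_1,x_2,y)$, the sections $\partial_{x_1}+dx_2\wedge dy$ and $\partial_{x_2}-dx_1\wedge dy$ span a higher Poisson structure with $k=2$ and $A_L=0$. The form $\eta=y\,dx_1\wedge dx_2$ vanishes along the leaf $\leaf=\{y=0\}$, whereas $i_{\partial_{x_1}}d\eta=dx_2\wedge dy$ is nonzero in $F_\leaf$. Hence $\delta$ is not well defined.
\end{example}

The next example, a case of \cite[Ex.~4.18]{BMR}, shows that a different choice of operator would not help.

\begin{example}\label{ex:nogo}
Let $k\geq2$ and $M=\RR^{k+1}\times\RR^k$, with coordinates $(x,y)$. For a positive function $f(y)$, consider the lagrangian subbundle
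$$
L_f=\{X+f\,i_X(dx_1\wedge\dots\wedge dx_{k+1})+t\,dy_1\wedge\dots\wedge dy_k\mid X\in T\RR^{k+1},\ t\in\RR\}.
$$
By \eqref{eq:gauge}, the sections with $t=0$ over $\partial_{x_1}$ and $\partial_{x_2}$ have bracket $df\wedge dx_3\wedge\dots\wedge dx_{k+1}$, and $L_f$ is involutive exactly when $f$ is constant. Yet along each integral manifold $\{y=y_0\}$ the subbundle $L_f$ coincides with the higher Poisson structure $L_{f(y_0)}$, which has the same $E$ and $A_L$. So no condition imposed separately on each $\ve_\leaf$ characterizes involutivity.
\end{example}

\section{Algebraic theory of isotropic subbundles}\label{sec:alg}

In this section $L$ need not be involutive.

\subsection{Forms with prescribed contractions}
Let $X_1,\dots,X_\ell$ be pointwise independent vector fields, and let $\theta^i$ be $1$-forms with $\theta^i(X_j)=\delta^i_j$. Call a form \emph{transverse} if every $i_{X_j}$ annihilates it. Each form has a unique expansion $\eta=\sum_I\theta^I\wedge\eta_I$ over increasing multi-indices, with $\eta_I$ transverse. The operator $\mathsf n=\sum_i\theta^i\wedge i_{X_i}$ multiplies the $I$-th term by $|I|$. Fix a polynomial $P$ with $P(j)=1/j$ for $1\leq j\leq\ell+1$.

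\begin{lemma}\label{lem:lin}\
\begin{itemize}
\item[(a)] If $k$-forms $\alpha_i$ satisfy $i_{X_i}\alpha_j=-i_{X_j}\alpha_i$, then $B=P(\mathsf n)\sum_i\theta^i\wedge\alpha_i$ satisfies $i_{X_j}B=\alpha_j$.
\item[(b)] If an ideal $\cI$ is preserved by all $i_{X_j}$, and $i_{X_j}\eta\in\cI$ for all $j$, then $\eta-\eta_\emptyset\in\cI$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $i_{X_j}\sum_i\theta^i\wedge\alpha_i=(\mathsf n+1)\alpha_j$ and $i_{X_j}\mathsf n=(\mathsf n+1)i_{X_j}$, which gives (a). For (b), note that $\mathsf n\eta\in\cI$, that $\mathsf n$ preserves $\cI$, and that $\eta-\eta_\emptyset=P(\mathsf n)\mathsf n\eta$.
\end{proof}

\subsection{The universal ideal}
We treat two situations together. In the first, $S=\leaf$ is an integral manifold and $\cJ$ is the ideal of forms with zero pullback to $\leaf$. In the second, $E$ has constant rank, $S=M$, and $\cJ$ is generated by the $1$-forms annihilating $E$.

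Call an ideal \emph{stable} if it is preserved by $i_X$ for every local section $X+\alpha$ of $L$. In both situations $\cJ$ is stable, and hence so are its powers.

\begin{definition}
An \emph{admissible pair} $(\cI,B)$ over an open set consists of a stable ideal $\cI\supseteq\cJ^{k+1}$ and a $(k+1)$-form $B$ such that $\alpha-i_XB\in\cI$ for every local section $X+\alpha$ of $L$.
\end{definition}

\begin{proposition}\label{prop:univ}
There is an admissible pair $(\cK,B)$ over $M$ such that every admissible pair $(\cI,B')$ over an open set satisfies
$$
\cK\subseteq\cI\qquad\text{and}\qquad B-B'\in\cI
$$
there. Moreover, $\cK\subseteq\cJ^k$. For $x\in S$, the values of $\cK$ at $x$ form the ideal generated by $A_L|_x$ and $\wedge^{k+1}N_x^*$, and $L_x=e^B(E_x+A_L|_x)$.
\end{proposition}

\begin{proof}
It suffices to construct such a pair locally. Indeed, the universal property makes the local ideals agree on overlaps, and the local forms can then be glued by a partition of unity. Off $S$ we take $(\Omega,0)$.

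Near $x\in S$, choose sections $e_i=X_i+\alpha_i$ of $L$ such that the $X_i$ are independent and span $E$ at the points of $S$. Transverse $1$-forms lie in $\cJ$, so transverse $m$-forms lie in $\cJ^m$. By isotropy and Lemma~\ref{lem:lin}(a), there are forms $B$ with $i_{X_i}B=\alpha_i$; take any of them. For a section $e=X+\alpha$ of $L$, put $\xi(e)=\alpha-i_XB$. Then
$$
i_{X_i}\xi(e)=i_{X_i}\alpha+i_X\alpha_i=0,
$$
so $\xi(e)\in\cJ^k$. Let $\cK$ be the smallest stable ideal containing $\cJ^{k+1}$ and all $\xi(e)$. Then $(\cK,B)$ is admissible and $\cK\subseteq\cJ^k$.

Let $(\cI,B')$ be admissible. Then $i_{X_i}(B-B')\in\cI$, and $(B-B')_\emptyset\in\cJ^{k+1}\subseteq\cI$. Lemma~\ref{lem:lin}(b) gives $B-B'\in\cI$. It follows that $\xi(e)=(\alpha-i_XB')-i_X(B-B')\in\cI$, so $\cK\subseteq\cI$.

Finally, at a point of $S$ the map $\xi$ is the projection of $L=\mathrm{span}\{e_i\}\oplus A_L$ onto $A_L$. Contraction with vectors of $E$ annihilates $A_L$. This proves the last two assertions.
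\end{proof}

Thus $\cK$ is canonical, and so is the class of $B$ modulo $\cK$. We write $\cK_\leaf$ and $\cK_E$ for the ideals in the two situations.

\begin{definition}
For an integral manifold $\leaf$, let $\cC(\leaf)$ be the graded algebra of global sections of $\cC=\Omega/\cK_\leaf$, regarded as a sheaf on $\leaf$. We denote by $\varpi_\leaf\in\cC^{k+1}(\leaf)$ the class of $B$.
\end{definition}

Pullback to $\leaf$ induces an algebra map $r:\cC(\leaf)\to\Omega(\leaf)$. By Lemma~\ref{lem:ev} and Proposition~\ref{prop:univ}, $\ev$ descends to a surjection
\begin{equation}\label{eq:ev}
\ev:\cC^{k+p}(\leaf)\to\Osk{p},\qquad r_\leaf\circ\ev=r,\qquad \ev(\varpi_\leaf)=\ve_\leaf .
\end{equation}

\section{Involutivity}\label{sec:inv}

\subsection{Local splitting}
For $L_W\subset TW+\wedge^kT^*W$, let $TU\times L_W$ be the subbundle over $U\times W$ spanned by $TU$ and the sections of $L_W$. The next result extends the splitting theorem for Dirac structures \cite{Bl,BLM}. As in \cite{We}, we split off one direction at a time.

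\begin{proposition}\label{prop:split}
Let $L$ be involutive. Each $x\in M$ has a chart $U\times W$, a product of open cubes centred at $x=(0,0)$, in which
$$
L=e^B(TU\times L_W).
$$
Here $dB=0$, and $L_W$ is involutive and isotropic with $\pr_1(L_W)|_0=0$.
\end{proposition}

\begin{proof}
We use induction on $\dim E_x$, the case $E_x=0$ being trivial. Take a section $X+\alpha$ of $L$ with $X_x\neq0$, and a chart $I\times M'$ in which $X=\partial_t$. Isotropy gives $i_{\partial_t}\alpha=0$, so $\alpha$ is a family $\alpha_t$ of forms on $M'$. The closed form $B_1=d\int_0^t\alpha_s\,ds$ satisfies $i_{\partial_t}B_1=\alpha$. Hence $\partial_t$ is a section of the involutive isotropic subbundle $L_1=e^{-B_1}L$.

Since $\Cour{\partial_t,\cdot}=\Lie_{\partial_t}$ preserves the sections of $L_1$, this subbundle is independent of $t$. By isotropy, the form parts of its elements are annihilated by $i_{\partial_t}$. So $L_1=TI\times L'$, with $L'$ involutive and isotropic over $M'$. The induction hypothesis applies to $L'$.
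\end{proof}

We call such a chart a \emph{split chart}. In it, an integral manifold through $x$ coincides near $x$ with $U\times\{0\}$, since its tangent spaces contain $TU$.

\begin{corollary}\label{cor:lag}
Let $L$ be involutive and lagrangian, with $k\geq2$. In a small split chart, either $L_W=\wedge^kT^*W$, or $\dim W=k+1$ and
$$
L_W=\{fY+i_Y\vol\mid Y\in TW\}
$$
for the coordinate volume form $\vol$ and a function $f$ with $f(0)=0$.
\end{corollary}

\begin{proof}
We have $\wedge^kN_x^*\subseteq L_x^\perp=L_x$, so $L_W|_0=\wedge^kT_0^*W$. Thus $L_W$ projects isomorphically onto $\wedge^kT^*W$ near $0$. If $\dim W\leq k$, isotropy forces $L_W=\wedge^kT^*W$. If $\dim W>k\geq2$, then \cite[Prop.~3.4]{Za} says that an involutive isotropic subbundle with this property is either $\wedge^kT^*W$ or the graph of a multivector field of top degree $k+1$.
\end{proof}

\subsection{The differential algebra of a leaf}
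We can now prove the main result.

\begin{theorem}\label{thm:main}
An isotropic subbundle $L\subset TM+\wedge^kT^*M$ is involutive if and only if every point of $M$ lies on an integral manifold $\leaf$ such that
\begin{itemize}
\item[(a)] $d\cK_\leaf\subseteq\cK_\leaf$,
\item[(b)] $d\varpi_\leaf=0$ in $\cC(\leaf)$.
\end{itemize}
In this case \textup{(a)} and \textup{(b)} hold for every leaf, and $r:\cC(\leaf)\to\Omega(\leaf)$ is a morphism of differential graded algebras. The cocycle $\varpi_\leaf$ determines $L|_\leaf$ through \eqref{eq:ev}.
\end{theorem}

\begin{proof}
Suppose that $L$ is involutive, and work in a split chart with $\leaf=U\times\{0\}$. In the proof of Proposition~\ref{prop:univ} we may take $e_i=e^B\partial_{x_i}$, where the $x_i$ are coordinates on $U$, together with the closed form $B$ of the chart. So $\varpi_\leaf$ is represented by a closed form, and (b) will follow from (a). We also see that $\cK_\leaf$ is generated by $\cJ^{k+1}$ and the forms
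\begin{equation}\label{eq:gen}
i_{Y_j}\cdots i_{Y_1}\beta_0,\qquad j\geq0,\quad Y_l+\beta_l\in\Gamma(L_W)\ \text{ for }0\leq l\leq j .
\end{equation}

The operator $d$ preserves $\cJ$, hence $\cJ^{k+1}$. All $(k+1)$-forms on $W$ lie in $\cJ^{k+1}$; in particular $d\beta_0\in\cK_\leaf$. For $Y+\beta\in\Gamma(L_W)$, the form $\Lie_Y\beta_0-i_{Y_0}d\beta$ is the form part of a section of $L_W$, so $\Lie_Y\beta_0\in\cK_\leaf$. Since $[\Lie_Y,i_{Y_l}]=i_{[Y,Y_l]}$, the derivation $\Lie_Y$ preserves $\cK_\leaf$. Now $di_Y=\Lie_Y-i_Yd$ and induction on $j$ show that $d$ maps each generator \eqref{eq:gen} into $\cK_\leaf$. This proves (a).

Conversely, assume (a) and (b) for an integral manifold $\leaf$ through $x$. Let $B$ represent $\varpi_\leaf$. Any two sections of $L$ can be written as $e=e^B(X+\xi)$ and $e'=e^B(Y+\zeta)$, with $\xi,\zeta\in\cK_\leaf$. By \eqref{eq:gauge},
\begin{equation}\label{eq:br}
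\Cour{e,e'}=e^B\big([X,Y]+i_Yi_XdB+i_Xd\zeta+di_X\zeta-i_Yd\xi\big).
\end{equation}
The four $k$-forms on the right belong to $\cK_\leaf$, so their values at $x$ lie in $A_L$. Also $[X,Y]_x\in E_x$, because $X$ and $Y$ are tangent to $\leaf$. Proposition~\ref{prop:univ} gives $\Cour{e,e'}_x\in L_x$.

The remaining assertions follow from the definitions.
\end{proof}

In particular $\omega_\leaf=r(\varpi_\leaf)$ is closed, as asserted in \cite{BMR}. Whenever $\delta$ is well defined, \eqref{eq:cartan} and \eqref{eq:ev} exhibit $(\Osk{\bullet},\delta)$ as a quotient of $\cC^{k+\bullet}(\leaf)$, and we recover \cite[Thm.~4.10]{BMR}.

\medskip

\paragraph{\bf Regular case}
When $E$ has constant rank, \cite[Sec.~4.2]{BMR} also considers a global space $\Omega^\bullet_{E\text{-}\mathrm{sk}}(M,F)$, with $F=\wedge^kT^*M/A_L$. It is defined as in Section~\ref{sec:data}, with $E$ in place of $T\leaf$. Its differential $\delta_E$ involves no extensions.

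\begin{proposition}\label{prop:regular}
Let $L$ be involutive, with $E$ of constant rank. Then $\cK_E$ is the ideal generated by the sections of $A_L$ and $\wedge^{k+1}N^*$. It is preserved by $d$, and $\ev$ induces an isomorphism of complexes
$$
\big((\Omega/\cK_E)^{k+\bullet}(M),d\big)\cong\big(\Omega^\bullet_{E\text{-}\mathrm{sk}}(M,F),\delta_E\big).
$$
Every $\delta_E$-cocycle of positive degree is locally exact.
\end{proposition}

\begin{proof}
The forms $\xi(e)$ in the proof of Proposition~\ref{prop:univ} are now the sections of $A_L$, which gives the description of $\cK_E$. In a split chart $L_W\subseteq\wedge^kT^*W$, and $\cK_E$ is generated by $\Gamma(L_W)$ and $\Omega^{k+1}(W)$. So $d$ preserves it. The isomorphism follows from Lemma~\ref{lem:ev} and \eqref{eq:cartan}.

The homotopy operator $h$ of the radial contraction of $U$ preserves $\cK_E$. For a form $\eta$ of degree greater than $k$, the form $\eta-dh\eta-hd\eta$ is pulled back from $W$, so it lies in $\cK_E$. Hence $d\eta\in\cK_E$ implies $\eta\equiv dh\eta$ modulo $\cK_E$.
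\end{proof}

\subsection{Cohomology}\label{sec:coh}
We first recall some standard facts about a vector bundle $N\to\leaf$. Let $h_t$ be multiplication by $t$, and let $\cE$ be the Euler vector field. A form on $N$ has \emph{weight} $w$ if $h_t^*\eta=t^w\eta$. Such forms make up a complex of sheaves $\Omega_{(w)}$ on $\leaf$. For $w=0$ it is the de Rham complex of $\leaf$. For $w>0$ it is contractible, because
\begin{equation}\label{eq:euler}
w\,\eta=di_\cE\eta+i_\cE d\eta .
\end{equation}
The ideal $\cJ$ is generated by the fibre coordinates $y_c$ and their differentials, so Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\Omega/\cJ^m=\Omega_{(0)}\oplus\dots\oplus\Omega_{(m-1)} .
\end{equation}
The weight $m$ part of $\eta\in\cJ^m$ is $\eta_m=\lim_{t\to0}t^{-m}h_t^*\eta$. A vector field $X$ tangent to $\leaf$ has a linear part $\hat X=\lim_{t\to0}h_t^*X$, and the weight $m$ part of $i_X\eta$ is $i_{\hat X}\eta_m$.

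Now let $\leaf$ be a leaf of an involutive $L$. The transitive Lie algebroid $L|_\leaf$ has isotropy bundle $\g=A_L|_\leaf$, and its bracket induces a flat connection on $\gab=\g/[\g,\g]$. It acts on $N$ by linear vector fields: if $X+\alpha\in\Gamma(L)$ extends $u\in\Gamma(L|_\leaf)$, then $\hat u=\hat X$ depends only on $u$.

An element $a\in\g_x$ is thus a constant $k$-form on $N_x$, and it also defines a linear vector field $\hat a$ on $N_x$. Taking weight $k$ parts of the pairing and the bracket of $L_W$ in a split chart, we obtain
\begin{equation}\label{eq:g}
i_{\hat a}b=-i_{\hat b}a,\qquad di_{\hat a}b=\Lie_{\hat a}b=[a,b],\qquad a,b\in\g_x .
\end{equation}
Define a finite-dimensional graded space $K_x$ of forms of weight $k$ on $N_x$ by
$$
K_x^{k-j}=\mathrm{span}\{i_{\hat a_j}\cdots i_{\hat a_1}a_0\mid a_0,\dots,a_j\in\g_x\},\qquad 0\leq j\leq k,
$$
and put $\cQ=\cK_\leaf/\cJ^{k+1}\subseteq\Omega_{(k)}$. The generators \eqref{eq:gen} lie in $\cJ^k$ and their weight $k$ parts span $K_x$. Hence, in a split chart centred at $x$,
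\begin{equation}\label{eq:Q}
\cQ=\Omega_U\otimes K_x .
\end{equation}
In particular $K_x$ is a complex, and $H^k(K_x)=\gab_x$ by \eqref{eq:g}. Consider
$$
\pi:\cQ^{k+p}\to\Omega^p(\leaf,\gab),\qquad
\pi(\eta)(X_1,\dots,X_p)=i_{X_p}\cdots i_{X_1}\eta|_\leaf+[\g,\g],
$$
with $\pi=0$ in degrees below $k$. Under \eqref{eq:Q} it is induced by the projection $K_x\to H^k(K_x)$, and the connection on $\gab$ is trivial in the chart. So $\pi$ is a chain map.

\begin{theorem}\label{thm:coh}
Let $\leaf$ be a leaf of an involutive isotropic subbundle $L$.
\begin{itemize}
\item[(a)] Together with $r$, the connecting map $\partial[\eta]=[d\eta]$ gives an isomorphism
$$
H^n(\cC(\leaf))\cong H^n(\leaf)\oplus H^{n+1}(\cQ(\leaf)).
$$
\item[(b)] The spaces $H^q(K_x)$ form local systems $\cH^q$ on $\leaf$, which vanish unless $1\leq q\leq k$. There is a spectral sequence
$$
H^p(\leaf,\cH^q)\Rightarrow H^{p+q}(\cQ(\leaf)).
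$$
In particular $\cC$ is locally exact in degrees $n\geq k$, and $H(\cC(\leaf))$ is finite-dimensional if $\leaf$ is compact.
\item[(c)] The class $c_\leaf=\pi\partial[\varpi_\leaf]\in H^2(\leaf,\gab)$ is represented by the curvature of a splitting of $L|_\leaf\to T\leaf$, taken modulo $[\g,\g]$.
\item[(d)] Suppose that $\g$ acts trivially on $N$, as it does when $E$ has constant rank, or that $k=1$, or that $L$ is lagrangian. Then $(r,\pi\partial)$ is an isomorphism
$$
H^n(\cC(\leaf))\cong H^n(\leaf)\oplus H^{n+1-k}(\leaf,\gab).
$$
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:taylor}, we have a decomposition of complexes
$$
\cC=\Omega_{(0)}\oplus\dots\oplus\Omega_{(k-1)}\oplus\Omega_{(k)}/\cQ .
$$
All the sheaves involved are $C^\infty_\leaf$-modules, so taking global sections is exact. Since $\Omega_{(w)}$ is contractible for $w>0$, part (a) follows.

By \eqref{eq:Q} and the Poincar\'e lemma, the cohomology sheaves of $\cQ$ are locally constant, with stalks $H^q(K_x)$. We have $H^0(K_x)=0$, because a function of positive weight with zero differential vanishes. The spectral sequence in (b) is the hypercohomology spectral sequence of the complex of fine sheaves $\cQ$. Local exactness follows by applying it, and (a), over a ball.

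For (c), let $B$ represent $\varpi_\leaf$. Then $s(X)=X+i_XB|_\leaf$ is a splitting. Extend $s(X)$ and $s(Y)$ to sections $e^B(X+\xi)$ and $e^B(Y+\zeta)$ of $L$, where $\xi,\zeta\in\cK_\leaf$ vanish along $\leaf$. By \eqref{eq:br},
$$
[s(X),s(Y)]-s([X,Y])=\big(i_Yi_XdB+i_Xd\zeta+di_X\zeta-i_Yd\xi\big)\big|_\leaf .
$$
The chain map $\pi$ annihilates $\xi$, $\zeta$ and $i_X\zeta$, so the last three terms lie in $[\g,\g]$. The first gives $\pi(dB)(X,Y)$.

For (d), it suffices to show that $H^q(K_x)=0$ for $q<k$, since $\pi$ is then a quasi-isomorphism of bounded complexes of fine sheaves. If $\g$ acts trivially, $K_x$ is concentrated in degree $k$. The case $k=1$ follows from (b). By Corollary~\ref{cor:lag}, what remains is $L_W=\{fY+i_Y\vol\}$, where $f$ has nonzero linear part $\lambda$. For $a=i_v\vol$ we have $\hat a=\lambda v$. Hence
$$
K_x^{k-j}=\lambda^j\cdot\wedge^{k-j}N_x^*,\qquad d(\lambda^j\gamma)=j\lambda^{j-1}d\lambda\wedge\gamma .
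$$
If $j\geq1$ and $\lambda^j\gamma$ is closed, then $\gamma=d\lambda\wedge\gamma'$ for a constant form $\gamma'$. So $\lambda^j\gamma=d(\lambda^{j+1}\gamma')/(j+1)$ is exact in $K_x$.
\end{proof}

The formula in (d) does not hold for all leaves.

\begin{example}
On $\RR^3$, the sections $-x\partial_z+dx\wedge dy$ and $x\partial_y+dx\wedge dz$ span an isotropic subbundle, and their bracket vanishes. The origin is a leaf with abelian isotropy. Here $K^1_0=\RR\,x\,dx$ and $K_0^0=0$, so $\cH^1\neq0$, although $k=2$.
\end{example}

\section{Local models around leaves}\label{sec:models}

We now determine which leafwise data occur. For Poisson and Dirac structures, the models below play the role of the first-order models of Vorobjev \cite{Vo} and Vaisman \cite{Va}; see also \cite{CM}.

\begin{definition}
A \emph{leaf datum} of order $k$ on a vector bundle $N\to\leaf$ consists of
\begin{itemize}
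\item[(a)] a transitive Lie algebroid $D\to\leaf$, with isotropy bundle $\g$,
\item[(b)] a representation of $D$ on $N$, written as an action $u\mapsto\hat u$ by linear vector fields,
\item[(c)] a $D$-equivariant embedding $\g\subseteq\wedge^kN^*$ such that $i_{\hat a}a=0$ on $N_x$ for all $a\in\g_x$.
\end{itemize}
\end{definition}

Each leaf of an involutive isotropic subbundle has a leaf datum, with $D=L|_\leaf$. Indeed, in a split chart all the data are constant along $U$, and (c) follows from \eqref{eq:g}.

A \emph{model} for a leaf datum is a $C^\infty(\leaf)$-linear map $\mu$ from $\Gamma(D)$ to $k$-forms of weight $k$ on $N$ with three properties: the sections $\hat u+\mu(u)$ are mutually orthogonal, the map $u\mapsto\hat u+\mu(u)$ preserves brackets, and $\mu(a)|_\leaf=a$ for $a\in\Gamma(\g)$.

These sections span a subbundle $L_\mu\subset TN+\wedge^kT^*N$. To see this, note that $u\mapsto\hat u+\mu(u)$ is fibrewise injective along $\leaf$, and hence everywhere by homogeneity. The subbundle $L_\mu$ is involutive and isotropic, and has $\leaf$ as a leaf with the given datum. If $B$ is a closed $(k+1)$-form of weight $k$, then $\mu^B(u)=\mu(u)+i_{\hat u}B$ is another model.

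\begin{lemma}\label{lem:model}
Every leaf datum has a model. Any two models are related by $\mu'=\mu^B$ for a unique closed $(k+1)$-form $B$ of weight $k$.
\end{lemma}

\begin{proof}
We begin with the second statement. By the uniqueness it asserts, we may work over a chart of $\leaf$. Choose $u_i\in\Gamma(D)$ with anchor $\partial_{x_i}$, and use Lemma~\ref{lem:lin} with $X_i=\hat u_i$ and $\theta^i=dx_i$. These have weight $0$, and the transverse $1$-forms have the frame $dy_c-\sum_iX_i(y_c)dx_i$, of weight $1$. Therefore a transverse form of weight $k$ is zero if its degree exceeds $k$, and is determined by its values along $\leaf$ if its degree is $k$.

The difference $\nu=\mu'-\mu$ satisfies $i_{\hat u}\nu(v)=-i_{\hat v}\nu(u)$. Lemma~\ref{lem:lin}(a) gives $B$ of weight $k$ with $i_{X_i}B=\nu(u_i)$, and it is unique by the previous paragraph. For $a\in\Gamma(\g)$, the $k$-form $\nu(a)-i_{\hat a}B$ is transverse, has weight $k$, and vanishes along $\leaf$. So it is zero, and $\nu(u)=i_{\hat u}B$ for all $u$. Now \eqref{eq:gauge} gives $i_{X_j}i_{X_i}dB=0$, so $(dB)_I=0$ for $|I|\geq2$. The other components of $dB$ are transverse, of weight $k$ and degree greater than $k$. Hence $dB=0$.

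For existence, recall that a transitive Lie algebroid has a bracket-preserving splitting $s:TU\to D|_U$ over every sufficiently small ball $U$ \cite{Mac}. Parallel transport along $s$ trivializes $N|_U=U\times V$ and $\g|_U$. In this trivialization $s(\partial_{x_i})$ acts as $\partial_{x_i}$. A parallel section $a$ of $\g$ is a constant form on $V$, and $\hat a$ is a vector field on $V$. Put $\mu(s(\partial_{x_i}))=0$, and $\mu(a)=a$ for parallel $a$. By (c), the conditions on a model hold for these sections, and by the Leibniz rule they hold for all sections.

We thus have models $\mu_i$ over the members $U_i$ of a locally finite cover. On overlaps $\mu_i=\mu_j^{B_{ij}}$, and uniqueness gives $B_{ij}+B_{jl}=B_{il}$. Take a subordinate partition of unity $\chi_l$ on $\leaf$, and put
$$
B_i=\frac1k\sum_l d(\chi_l\,i_\cE B_{il}).
$$
These forms are closed and have weight $k$, and $B_i-B_j=B_{ij}$ by \eqref{eq:euler}. So the models $\mu_i^{-B_i}$ agree on overlaps.
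\end{proof}

\begin{theorem}\label{thm:model}\
\begin{itemize}
\item[(a)] Let $\leaf$ be a leaf of an involutive isotropic subbundle $L$, and let $\mu$ be any model for its leaf datum. On a tubular neighbourhood $N$ of $\leaf$ there is a closed form $B$, with pullback $\omega_\leaf$ to $\leaf$, such that
$$
\alpha\equiv i_XB+\mu(u)\pmod{\cJ^{k+1}}
$$
for every section $X+\alpha$ of $L$, where $u=(X+\alpha)|_\leaf$.
\item[(b)] Conversely, take a leaf datum on $N\to\leaf$ and an element $\ve\in\Osk{1}$, where $F_\leaf=\wedge^kT^*N|_\leaf/\g$. There is an involutive isotropic subbundle $L$ over $N$ having $\leaf$ as a leaf, with this datum and with $\ve_\leaf=\ve$, if and only if $r_\leaf(\ve)$ is closed. If $L|_\leaf$ is lagrangian, or higher Poisson, then so is $L$ near $\leaf$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), recall that $\cK_\leaf\subseteq\cJ^k$. By Theorem~\ref{thm:main} and \eqref{eq:taylor}, the image of $\varpi_\leaf$ in $\Omega/\cJ^k$ is a closed form $B_0$ on $N$, with weights less than $k$. The form parts of the sections of $e^{-B_0}L$ lie in $\cJ^k$. The weight $k$ part of $\alpha-i_XB_0$ therefore depends only on $u$; call it $\mu_0(u)$. Taking weight $k$ parts of the pairing and the bracket of $e^{-B_0}L$ shows that $\mu_0$ has the first two properties of a model. It has the third because $k$-forms in $\cJ^{k+1}$ vanish along $\leaf$. By Lemma~\ref{lem:model}, $\mu_0=\mu^{B_1}$ with $B_1$ closed of weight $k$. Since $i_{\hat u}B_1\equiv i_XB_1$ modulo $\cJ^{k+1}$, we can take $B=B_0+B_1$.

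In (b), necessity follows from Theorem~\ref{thm:main}. For sufficiency, choose a model $\mu$, and let $\ve_\mu$ describe $L_\mu|_\leaf$. We have $r_\leaf(\ve_\mu)=0$, as forms of weight $k$ have zero pullback to $\leaf$. By Lemma~\ref{lem:ev}, $\ve-\ve_\mu=\ev(\eta)$ for a $(k+1)$-form $\eta$. Reducing modulo $\cJ^{k+2}$ does not change $\eta|_\leaf$, so we may assume that $\eta=\sum_{w\leq k+1}\eta_w$, with $\eta_w$ of weight $w$. Then $\eta_0=r_\leaf(\ve)$ is closed, and so is
$$
B=\eta_0+\sum_{w\geq1}\frac1w\,di_\cE\eta_w .
$$
Since $\cE$ vanishes along $\leaf$, \eqref{eq:euler} gives $B|_\leaf=\eta|_\leaf$. Hence $L=e^BL_\mu$ is as required. The last assertion holds because $\dim L^\perp$ and $\dim(L^\perp\cap TN)$ are upper semicontinuous.
\end{proof}

By (a), the leaf datum and the class $[\omega_\leaf]$ determine $L$ to order $k$ along $\leaf$, up to gauge transformations by exact forms. Locally, (b) takes a simple form.

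\begin{corollary}
Let $\leaf\subset M$ be a submanifold, and let $L_0\subset(TM+\wedge^kT^*M)|_\leaf$ be an isotropic subbundle with $\pr_1(L_0)=T\leaf$. Then $L_0$ extends to an involutive isotropic subbundle near $x\in\leaf$ if and only if, near $x$, the form $\omega_\leaf$ is closed and the subbundle $L_0\cap\wedge^kT^*M\subseteq\wedge^kN^*$ is constant in some frame of $N$.
\end{corollary}

\begin{proof}
Necessity is seen in a split chart. For sufficiency, put $\g=L_0\cap\wedge^kT^*M$, with zero bracket and trivial action on $N$. The flat connection defined by the frame makes $D=T\leaf\oplus\g$ a leaf datum, and Theorem~\ref{thm:model}(b) applies.
\end{proof}

Two examples show the limits of Theorem~\ref{thm:model}. First, its last sentence does not extend to the weakly lagrangian condition.

\begin{example}
Let $k=2$ and $\leaf=S^3\times\{0\}\subset S^3\times\RR$, with coordinate $y$ on $\RR$. Let $V$ be a nowhere zero vector field on $S^3$ with an attracting periodic orbit, and put $\gamma=i_V\vol$. The subbundle $L_0=\{X+i_X\gamma\wedge dy\mid X\in T\leaf\}$ is weakly lagrangian, with $L_0\cap TM=\RR V$ and $\omega_\leaf=0$. By Theorem~\ref{thm:model}(b) it has involutive isotropic extensions.

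Suppose that one of them is weakly lagrangian. In a split chart it is $e^B(TU)$, where $W$ has a single coordinate $z$ and $B|_\leaf=\gamma\wedge dy$. Near $\leaf$ the $3$-form $B$ has a one-dimensional kernel. This lies in $L^\perp\cap TM$, hence in $TU$. So $B=\beta\wedge dz$, and $dB=0$ says that $\beta$ is closed along $U$. The conormal sections $dz|_\leaf$ of different charts agree up to locally constant factors. As $S^3$ is simply connected, they can be rescaled to give a global section $g\,dy$. Then $g^{-1}\gamma$ is closed, so $V$ preserves the volume form $g^{-1}\vol$. This contradicts the existence of an attracting orbit.
\end{example}

Second, the congruence in (a) cannot be improved to an equivalence of germs. For Poisson structures, Conn's theorem \cite{Conn} gives such an equivalence at a fixed point with compact semisimple isotropy. Its analogue fails for every $k\geq2$.

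\begin{example}\label{ex:conn}
On $W=\RR^{k+1}$ consider the $(k-1)$-form
$$
\sigma_0=(dw_3+w_1dw_2)\wedge dw_4\wedge\dots\wedge dw_{k+1},
$$
and a basis $\sigma_1,\dots,\sigma_m$ of the constant $(k-1)$-forms. Let $\g=\mathfrak{so}(3)^{m+1}$ and $M=\g^*\times W$. We regard the elements $a=(a_0,\dots,a_m)$ of $\g$ as linear functions, and define linear vector fields on $\g^*$ by $\hat a(b)=[a,b]$. Put
$$
e_a=\hat a+\sum_jd(a_j\sigma_j).
$$
From $i_{\hat a}d(b_j\sigma_j)=[a_j,b_j]\sigma_j$ we get $\langle e_a,e_b\rangle=0$ and $\Cour{e_a,e_b}=e_{[a,b]}$. Along $Z=\{0\}\times W$ we have $e_a=\sum_jda_j\wedge\sigma_j$. These forms depend injectively on $a$ and have no common kernel. So the $e_a$ span a higher Poisson structure $L$ near $Z$. The origin is a leaf, with compact semisimple isotropy $\g$. Its model $L_\mu$ is obtained by replacing $\sigma_0$ with the constant form $\sigma_0|_0$.

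The submanifold $Z$ is the zero set of the anchor. At $z\in Z$, let $a$ range over the $j$-th simple ideal of the isotropy algebra $L_z\subset\wedge^kT_z^*M$, and let $v$ range over $T_zM$. The pullbacks of the forms $i_va$ to $Z$ then span the line $\RR\sigma_j|_z$. Hence the distributions $\ker\sigma_j$ on $Z$ are preserved, up to order, by diffeomorphisms and gauge transformations. For $L_\mu$ they are all constant, hence integrable. For $L$, the distribution $\ker\sigma_0=\mathrm{span}\{\partial_{w_1},\partial_{w_2}-w_1\partial_{w_3}\}$ is nowhere integrable. So the germs of $L$ and $L_\mu$ at the origin are not equivalent.
\end{example}

\section{Periods and higher presymplectic groupoids}\label{sec:gpd}

By \cite[Thm.~5.3]{BMR}, a higher Dirac structure comes from a $k$-presymplectic groupoid provided that its Lie algebroid is integrable. In the regular and lagrangian cases, this hypothesis can be checked on the cocycles $\varpi_\leaf$, in analogy with the variation of symplectic areas in \cite{CF2}.

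We use two results of Crainic and Fernandes \cite[Thm.~4.1 and Lemma~3.6]{CF}. First, a Lie algebroid has monodromy groups $\mathcal N_x$, contained in the centres of the isotropy algebras. It is integrable if and only if some neighbourhood of its zero section contains no nonzero element of any $\mathcal N_x$. Second, if a splitting over the leaf $\leaf$ through $x$ has centre-valued curvature, then $\mathcal N_x$ is the group of integrals of this curvature over $\pi_2(\leaf,x)$.

\begin{theorem}
Let $L$ be an involutive isotropic subbundle. Suppose that $E$ has constant rank, or that $L$ is lagrangian and $k\geq2$. Put
$$
\mathcal P_x=\Big\{\int_\gamma c_\leaf\ \Big|\ \gamma\in\pi_2(\leaf,x)\Big\}\subset\g_x
$$
if $\g_x$ is abelian, and $\mathcal P_x=\{0\}$ otherwise. Then $L$ integrates to a Lie groupoid if and only if some neighbourhood of the zero section of $L$ contains no nonzero element of any $\mathcal P_x$.
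\end{theorem}

\begin{proof}
We check that $\mathcal N_x=\mathcal P_x$. For abelian $\g_x$, this follows from Theorem~\ref{thm:coh}(c). Otherwise $\g_x$ acts nontrivially on $N_x$, by \eqref{eq:g}. We are then in the second case of Corollary~\ref{cor:lag}, and $f$ has nonzero linear part $\lambda$. Identifying $v$ with $i_v\vol$, we find from \eqref{eq:g} that $[v,w]=\lambda(v)w-\lambda(w)v$. This Lie algebra has trivial centre, so $\mathcal N_x=\{0\}$.
\end{proof}

\begin{example}
Let $\sigma$ be an area form on $S^2$ with total area $1$, and let $\tau$ be a $(k-1)$-form on $\RR^k$. By \eqref{eq:gauge}, the lagrangian subbundle
$$
L=e^{\sigma\wedge\tau}(TS^2\times\wedge^kT^*\RR^k)
$$
is involutive. Over $y\in\RR^k$ its period group is $\mathbb Z\,d\tau|_y$. If $d\tau=y_1\,dy_1\wedge\dots\wedge dy_k$, then $L$ is not integrable. Along each leaf, however, $L$ coincides with the integrable structure defined by a constant $\tau$. So $\varpi_\leaf$ detects a period that $\ve_\leaf$ does not.
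\end{example}

\begin{thebibliography}{99}

\bibitem{Bl} C. Blohmann, \emph{Removable presymplectic singularities and the local splitting of Dirac structures}, arXiv:1410.5298.

\bibitem{BCI} H. Bursztyn, A. Cabrera and D. Iglesias, \emph{Multisymplectic geometry and Lie groupoids}, Fields Inst. Commun. 73 (2015), 57--73.

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019), 281--312.

\bibitem{BMR} H. Bursztyn, N. Martinez Alba and R. Rubio, \emph{On higher Dirac structures}, Int. Math. Res. Not. (2019); arXiv:1611.02292.

\bibitem{Conn} J. Conn, \emph{Normal forms for smooth Poisson structures}, Ann. of Math. 121 (1985), 565--593.

\bibitem{Co} T. Courant, \emph{Dirac manifolds}, Trans. Amer. Math. Soc. 319 (1990), 631--661.

\bibitem{CF} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.

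\bibitem{CF2} M. Crainic and R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004), 71--137.

\bibitem{CM} M. Crainic and I. M\u{a}rcu\c{t}, \emph{A normal form theorem around symplectic leaves}, J. Differential Geom. 92 (2012), 417--461.

\bibitem{LI} M. de Le\'on and R. Izquierdo-L\'opez, \emph{Graded Poisson and graded Dirac structures}, arXiv:2410.06034.

\bibitem{DW} J.-P. Dufour and A. Wade, \emph{On the local structure of Dirac manifolds}, Compos. Math. 144 (2008), 774--786.

\bibitem{Mac} K. Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, Cambridge University Press, 2005.

\bibitem{Va} I. Vaisman, \emph{Foliation-coupling Dirac structures}, arXiv:math/0412318.

\bibitem{Vo} Yu. Vorobjev, \emph{Coupling tensors and Poisson geometry near a single symplectic leaf}, Banach Center Publ. 54 (2001), 249--274.

\bibitem{We} A. Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983), 523--557.

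\bibitem{Za} M. Zambon, \emph{$L_\infty$-algebras and higher analogues of Dirac structures and Courant algebroids}, J. Symplectic Geom. 10 (2012), 563--599.

\end{thebibliography}

\end{document}
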